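\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\def\p{\partial}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\OO{\mathcal{O}}
\def\DD{\mathfrak{D}}
\def\LL{\mathsf{L}}
\def\ML{\mathcal{ML}}
\def\Mat{\mathrm{Mat}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\Ker}{Ker}

\title{Middle Laplace transform for linear Pfaffian systems\\ with singularities of arbitrary Poincar\'e rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Adachi's middle Laplace transform to completely integrable linear Pfaffian systems whose poles have arbitrary order, also at infinity, and lie on arbitrary hypersurfaces. Ramification, resonance and non-diagonalizable leading terms are allowed. The transform is defined on a class of \emph{admissible} systems. This class contains Adachi's systems, and every integrable system with rational coefficients is gauge equivalent to a member of it. We determine exactly when the inversion formula holds and prove that irreducibility is preserved. A middle convolution for such systems follows. Examples show that admissibility cannot be omitted.
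\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we construct the middle Laplace transform in $x$-direction for completely integrable systems
\begin{equation}\label{eq:pf}
du=\Omega u,\qquad \Omega=A\,dx+\sum_{y\in x'}B_y\,dy,\qquad A,B_y\in\Mat(N,K(x)).
\end{equation}
Here $x'$ is the set of the other variables, and $K$ is a field of functions of them, such as $\C(x')$ or the field of meromorphic functions on a domain.

The background is the theory of Katz \cite{Katz}. Dettweiler and Reiter \cite{DR} turned his middle convolution into an operation on the coefficient matrices of Fuchsian systems. Haraoka \cite{Haraoka} prolonged it to logarithmic Pfaffian systems on hyperplane arrangements, and Oshima \cite{Oshima} treated their confluences; see \cite{AH,Hiroe} for recent progress in the logarithmic case. Adachi \cite{Adachi} introduced the corresponding form of the Laplace transform for the systems
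\begin{equation}\label{eq:ad}
\Omega=\sum_{i}S_{x_i}\,dx_i+\sum_{H\in\mathcal A}A_H\,d\log f_H,\qquad
S_{x_i}=A_{x_i}+\sum_{j\ne i}A_{x_ix_j}x_j,
\end{equation}
where $\mathcal A$ is a hyperplane arrangement and $A_{x_i}$, $A_{x_ix_j}=A_{x_jx_i}$, $A_H$ are constant. He makes two assumptions on the chosen variable $x$:
\begin{enumerate}[(a)]
\item $A_x$ and all $A_{xy}$ are diagonalizable;
\item all $A_{xy}$ vanish if some $f_H$ involves both $x$ and another variable.
\end{enumerate}
His main result \cite[Theorem 6.15]{Adachi} says that, on systems which are irreducible and non-exceptional in $x$-direction, the transform is invertible and preserves these two properties.

In one variable, Adachi's transform is a case of the Harnad duality \cite{Harnad}, as observed in \cite[Remark 2.12]{AN}. Yamakawa \cite{Y1} proved invertibility and irreducibility for this duality when $A$ has arbitrary finite poles but is bounded at infinity. Its compatibility with further variables is the duality of isomonodromic deformations. After Harnad and Woodhouse \cite{Woodhouse}, Yamakawa \cite{Y2} established the latter for connections that are logarithmic at infinity and have unramified non-resonant normal forms. Boalch \cite{Boalch} treated unramified poles of order three at infinity together with simple finite poles.

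We replace these restrictions by one condition, \emph{admissibility} (Definition \ref{def:adm}). It asks that the resolvent $(A-c)^{-1}$, rather than $A$, be bounded at infinity, and that the poles of the $B_y$ be controlled by those of $A$. Our results are the following.
\begin{itemize}
\item An admissible system has a completely integrable middle Laplace transform. The inversion formula holds if and only if the $x$-equation has no nonzero subsystem or quotient with coefficients independent of $x$. Irreducibility in $x$-direction is preserved for non-exceptional systems (Theorem \ref{thm:main}).
\item Every integrable system \eqref{eq:ad} is admissible, without (a) or (b), and Adachi's theorem is recovered. Moreover, \emph{every} integrable system \eqref{eq:pf} becomes admissible after a rational gauge transformation (Theorem \ref{thm:scope}).
\item The middle convolution extends to this setting, with additivity and irreducibility (Theorem \ref{thm:mc}).
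\end{itemize}
The Fourier transform of $D$-modules is of course always invertible. The issue, here as in \cite{Adachi,Y1}, is to transform coefficient matrices up to gauge transformations independent of $x$. At this level a hypothesis is needed: in Section \ref{sec:ex} we give an irreducible integrable system whose transformed $x$-equation is not part of any integrable system \eqref{eq:pf}.

Several of our tools come from elsewhere. In one variable we apply minimal realizations \cite{Kailath} to the resolvent, so that our transform is Yamakawa's up to a M\"obius change of the dual variable. The data of Section \ref{sec:one} are modelled on the linear resolutions of sheaves on $\mathbb P^1\times\mathbb P^1$ of Bielawski and Schwachh\"ofer \cite{BS}; Rains \cite{Rains} describes Fourier transforms as an exchange of the rulings of a noncommutative surface. The resolvent condition is akin to the simplicity of Barkatou and Pfl\"ugel \cite{BP}. Endomorphisms like the $C_y$ of Definition \ref{def:adm} occur in \cite[\S2.4]{Y2}, and the lattices of Section \ref{sec:scope} are of Deligne--Malgrange type \cite{Malgrange}. The main new point is that admissibility is itself preserved by the transform (Proposition \ref{prop:prol} and Lemma \ref{lem:key}).

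Sections \ref{sec:def} and \ref{sec:one} deal with one variable: the first gives the definition and the statements, the second the proofs. Sections \ref{sec:sev} and \ref{sec:proof} do the same in several variables. Section \ref{sec:scope} shows which systems are admissible, Section \ref{sec:mc} treats the middle convolution, and Section \ref{sec:ex} contains examples. Our arguments are algebraic. The transformation of Stokes data and a Katz algorithm for admissible systems remain to be studied.

\section{Middle Laplace transform in one variable}\label{sec:def}

Let $K$ be a field containing $\C$, and consider
\begin{equation}\label{eq:ode}
\p_xu=Au,\qquad A\in\Mat(N,K(x)).
\end{equation}
We work with linear forms in the unknowns. Put $V=\bigoplus_iKu_i$ and $\E=K(x)\otimes_KV$, and let $\nabla_x(ru)=(\p_xr+rA)u$ for row vectors $r$. We often denote the equation by $V$. A \emph{morphism} is a $K$-linear map $V\to V'$ whose $K(x)$-linear extension commutes with $\nabla_x$. Thus isomorphisms are gauge transformations in $\GL(N,K)$. A \emph{subsystem} is a subspace $V'\subset V$ with $\nabla_xV'\subset K(x)V'$. We assume:
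\begin{enumerate}
\item[(A1)] For some $c\in\C$, the matrix $R=(A-c)^{-1}$ exists and is bounded at $x=\infty$.
\end{enumerate}
Since $(A-c')^{-1}=R(1-(c'-c)R)^{-1}$, this then holds for all but finitely many $c$.

\subsection{Definition}

The transform consists of three steps.
\begin{enumerate}[\bf Step 1.]
\item Extend \eqref{eq:ode} to a system that is linear in $x$ and $\p_x$.
\item Exchange $x$ and $\p_x$.
\item Eliminate the original unknowns.
\end{enumerate}

\noindent\textbf{Step 1.}
Let $\OO=K[[1/x]]$ and $\E_\infty=K((1/x))\otimes_KV$. Inside $\E_\infty$ we set
\begin{gather*}
L=K[x]V,\qquad L_1=L+\nabla_xL,\qquad \Lambda=\OO V,\qquad \Lambda_1=\Lambda+\nabla_x\Lambda,\\
U=L_1\cap\Lambda_1,\qquad W=L_1\cap x^{-1}\Lambda_1.
\end{gather*}
The entries of $u$ and $Au$ generate $L_1$ over $K[x]$ and $\Lambda_1$ over $\OO$. Hence $U$ contains $V$, $\nabla_xV$, $W$ and $xW$. Let $Z$ be the $K$-span of the entries of $z=(A-c)u$. As $u=Rz$, these entries form an $\OO$-basis of $\Lambda_1$.

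\begin{lemma}\label{lem:dec}
We have $L_1=K[x]Z\oplus W$, $U=Z\oplus W$ and $\dim W<\infty$. If $e\in\C$ is not a pole of $A$, then $U=V\oplus(x-e)W$.
\end{lemma}
\begin{proof}
Write an element of $L_1$ as $rz$, and split $r$ into a polynomial and a part vanishing at infinity. Since $K[x]Z\subset L_1$, we get the first two decompositions. The space $W\cong L_1/K[x]Z$ is a finitely generated torsion $K[x]$-module, so it has finite dimension.

Since $x-e$ is invertible on $L_1/L$, we have $L_1=V+(x-e)L_1$. If $v+(x-e)g\in U$ with $v\in V$ and $g\in L_1$, then $g\in x^{-1}\Lambda_1$, so $g\in W$. The sum is direct for reasons of dimension.
\end{proof}

Let $w$ be a column whose entries form a basis of $W$. There are unique matrices $S,T,P,Q$ over $K$ such that
\begin{equation}\label{eq:I}
u=Sz+Qw,\qquad xw=Pz+Tw,\qquad\text{where }z=(\p_x-c)u.
\end{equation}
Let $M$ be the module over the Weyl algebra $D=K[x]\langle\p_x\rangle$ generated by the entries of $u$ and $w$, subject to \eqref{eq:I}.

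\medskip\noindent\textbf{Step 2.}
We regard $M$ as a module over $K[\xi]\langle\p_\xi\rangle$ through $\xi=\p_x$ and $\p_\xi=-x$.

\medskip\noindent\textbf{Step 3.}
In $K(\xi)\otimes_{K[\xi]}M$, the first relation of \eqref{eq:I} expresses $u$ in terms of $w$. The second becomes
\begin{equation}\label{eq:hat}
\p_\xi w=\hat Aw,\qquad \hat A=-T-(\xi-c)P\bigl(1-(\xi-c)S\bigr)^{-1}Q.
\end{equation}

\begin{definition}
The equation \eqref{eq:hat} is the \emph{middle Laplace transform} $\ML(V)$. Taking $\xi=-\p_x$ and $\p_\xi=x$ in Step 2 gives the \emph{inverse middle Laplace transform} $\ML^{-1}(V)$, with coefficient matrix $-\hat A(-\xi)$.
\end{definition}

\begin{remark}
We shall see that $\ML^{\pm1}$ are functors independent of $c$, and that $R=S+Q(x-T)^{-1}P$ is a minimal realization. So $\dim W$ is the McMillan degree of $R$, which equals that of $A$ \cite{Kailath}. If $A$ is itself bounded at infinity, with minimal realization $S_0+Q_0(x-T_0)^{-1}P_0$, we may take $w=(x-T_0)^{-1}P_0u$. Then $\hat A=-T_0-P_0(\xi-S_0)^{-1}Q_0$, the Harnad dual of \cite{Y2}.
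\end{remark}

\subsection{Fundamental properties}

\begin{definition}\label{def:red}
The equation \eqref{eq:ode} is \emph{irreducible} if $V\neq0$ and its only subsystems are $0$ and $V$. It is \emph{exceptional} if $A$ does not depend on $x$. It is \emph{reduced} if it has no nonzero exceptional subsystem and no nonzero exceptional quotient.
\end{definition}

An irreducible non-exceptional equation is reduced. By Lemma \ref{lem:dec}, $W=0$ means $U=V$, which happens exactly for exceptional equations.

\begin{theorem}\label{thm:one}
Suppose that $V$ satisfies {\rm(A1)}. Then so do $\ML^{\pm1}(V)$, and the following hold.
\begin{enumerate}[(i)]
\item If $V$ is reduced, then $\ML^{\pm1}(V)$ is reduced and $\ML^{\mp1}\ML^{\pm1}(V)\cong V$ canonically. Otherwise $\ML^{\mp1}\ML^{\pm1}(V)$ has rank less than $N$.
\item If $V$ is irreducible and non-exceptional, then so is $\ML^{\pm1}(V)$.
\end{enumerate}
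\end{theorem}

\section{Inversion formula and irreducibility in one variable}\label{sec:one}

\subsection{Laplace data}

\begin{definition}
A \emph{datum} $\DD=(U;V,W;\mathsf d,\mathsf x)$ consists of a finite dimensional $K$-space $U$, subspaces $V,W$ with $\dim V+\dim W=\dim U$, and linear maps $\mathsf d:V\to U$, $\mathsf x:W\to U$, such that
\[
U=(\mathsf d-c)V+W=V+(\mathsf x-e)W\qquad\text{for some }c,e\in\C.
\]
We let $M(\DD)$ be the quotient of the $D$-module $D\otimes_KU$ by the relations $\p_x\otimes v=1\otimes\mathsf dv$ for $v\in V$ and $x\otimes g=1\otimes\mathsf xg$ for $g\in W$. We also put
\[
\DD^{+}=(U;W,V;-\mathsf x,\mathsf d),\qquad \DD^{-}=(U;W,V;\mathsf x,-\mathsf d).
\]
\end{definition}

Clearly $(\DD^\pm)^\mp=\DD$, and $M(\DD^\pm)$ is $M(\DD)$ with the variables exchanged as in Step 2. Let $u,w$ be bases of $V,W$. The first decomposition of $U$ shows that $M(\DD)$ has a presentation \eqref{eq:I}. The second gives another presentation,
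\begin{equation}\label{eq:II}
w=(x-e)S'w+Q'u,\qquad \p_xu=(x-e)P'w+T'u.
\end{equation}
By Lemma \ref{lem:dec}, an equation \eqref{eq:ode} has a datum $\DD_A=(U;V,W;\nabla_x,x)$, and $M=M(\DD_A)$. This datum does not involve $c$. A morphism of equations preserves $L_1$ and $\Lambda_1$, and so induces a morphism of data. Hence $\ML^{\pm1}$ are functors independent of $c$.

A triple $(Q,T,P)$ is called \emph{minimal} if the rows of the matrices $QT^k$ $(k\ge0)$ span all row vectors, and no row $r\ne0$ satisfies $rT^kP=0$ for all $k\geq0$.

\begin{lemma}\label{lem:datum}
Let $\DD$ be a datum and $\pi:M(\DD)\to K(x)\otimes_{K[x]}M(\DD)$ the natural map.
\begin{enumerate}[(i)]
\item The target of $\pi$ has the basis $u$. The resulting equation $\mathsf E(\DD):\p_xu=Au$ satisfies {\rm(A1)}, with $(A-c)^{-1}=S+Q(x-T)^{-1}P$.
\item Let $W_A$ be the space attached to $\mathsf E(\DD)$ in Step 1. Then $\dim W_A\le\dim W$, with equality if and only if $(Q,T,P)$ is minimal. In that case $\pi$ induces $\DD\cong\DD_A$.
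\end{enumerate}
\end{lemma}
\begin{proof}
Over $K(x)$, the first relation of \eqref{eq:II} eliminates $w$, and the second becomes a relation $\p_xu=Au$. So $u$ is a basis. By \eqref{eq:I},
\[
\pi(w)=(x-T)^{-1}Pz,\qquad u=\bigl(S+Q(x-T)^{-1}P\bigr)z,
\]
which proves (i).

By the proof of Lemma \ref{lem:dec}, $W_A$ is spanned by the entries of $R_kz$ $(k\geq0)$, where $R_k$ is the part of $x^kR$ vanishing at infinity. We have $R_k=QT^k(x-T)^{-1}P$. Thus $W_A$ is the image under $\pi$ of the span of the entries of the $QT^kw$. The kernel of $\pi$ on $W$ consists of the $rw$ with $rT^kP=0$ for all $k$. This gives the inequality and the case of equality. In that case $\pi$ maps $U$ bijectively onto $Z\oplus W_A$, compatibly with $\mathsf d$ and $\mathsf x$.
\end{proof}

We call $\DD$ \emph{minimal} when equality holds in (ii). For a given equation $V$, the inclusion $U\subset\E$ respects the defining relations of $M$. It follows that $\mathsf E(\DD_A)=V$, so $\DD_A$ is minimal. By construction, $\ML^{\pm1}(V)=\mathsf E(\DD_A^\pm)$.

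\subsection{Inversion formula}

\begin{lemma}\label{lem:min}
The datum $\DD_A^\pm$ is minimal if and only if $V$ is reduced.
\end{lemma}
\begin{proof}
Up to signs, the triple of $\DD_A^\pm$ is the triple $(Q',T',P')$ of \eqref{eq:II}. We read \eqref{eq:II} in $\E$, with $e$ not a pole of $A$, and evaluate at $x=e$. This gives
\[
w|_{x=e}=Q'u,\qquad T'=A(e),\qquad (A-T')u=(x-e)P'w.
\]
So a row $r$ over $K$ satisfies $rP'=0$ exactly when $rA=rT'$. Therefore $\{ru\mid rT'^kP'=0\text{ for all }k\}$ is the largest exceptional subsystem.

Let $V_1$ be the span of the entries of the $Q'T'^ku$. The entries of $w=(1-(x-e)S')^{-1}Q'u$ lie in $K(x)V_1$, so $\nabla_xu\equiv T'u$ modulo $K(x)V_1$. Hence $V_1$ is a subsystem with exceptional quotient. Let $V_2$ be any such subsystem. The morphism $V\to V/V_2$ sends $W$ to zero, so $W\subset K(x)V_2$. Then $V_2$ contains the entries of $w|_{x=e}$ and is stable under $A(e)$, whence $V_1\subset V_2$. Thus $V/V_1$ is the largest exceptional quotient, and the lemma follows.
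\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one} (i)]
Apply Lemma \ref{lem:datum} to $\DD_A^\pm$. It shows that $\ML^{\pm1}(V)$ satisfies (A1) and that $\ML^{\mp1}\ML^{\pm1}(V)$ has rank at most $N$. By Lemma \ref{lem:min}, the rank is $N$ exactly when $V$ is reduced. In that case $\DD_A^\pm$ is the datum of $\ML^{\pm1}(V)$, so
\[
\ML^{\mp1}\ML^{\pm1}(V)\cong\mathsf E\bigl((\DD_A^\pm)^\mp\bigr)=V.
\]
Since $(\DD_A^\pm)^\mp=\DD_A$ is minimal, Lemma \ref{lem:min} shows that $\ML^{\pm1}(V)$ is reduced.
\end{proof}

\subsection{Irreducibility}

\begin{proof}[Proof of Theorem \ref{thm:one} (ii)]
The equation $W=\ML^{\pm1}(V)$ is nonzero and reduced, hence non-exceptional. Let $W'\ne0$ be a subsystem. It inherits (A1) and is non-exceptional, so $\ML^{\mp1}(W')\ne0$. The morphism $\ML^{\mp1}(W')\to\ML^{\mp1}(W)\cong V$ is a restriction of the inclusion $K(\xi)W'\subset K(\xi)W$. It is thus injective, and it is an isomorphism because $V$ is irreducible. So $\ML^{\pm1}\ML^{\mp1}(W')\cong W$. By (i) we get $\dim W\le\dim W'$, that is, $W'=W$.
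\end{proof}

\section{Middle Laplace transform in several variables}\label{sec:sev}

From now on, $K$ carries commuting derivations $\p_y$ $(y\in x')$ vanishing on $\C$. A system \eqref{eq:pf} defines operators $\nabla_y(ru)=(\p_yr+rB_y)u$ on $\E$. Complete integrability means that $\nabla_x$ and the $\nabla_y$ commute pairwise. Morphisms are required to commute with all of them. The terms of Definition \ref{def:red}, when used \emph{in $x$-direction}, refer to the $x$-equation.

\subsection{Definition}

Put $\T=L_1/L$, and write $[f]$ for the class of $f$ modulo $L$. The map $\lambda\mapsto[\nabla_x\lambda]$ is a $K[x]$-linear surjection $L\to\T$.

\begin{definition}\label{def:adm}
A completely integrable system \eqref{eq:pf} is \emph{admissible} if it satisfies (A1) and the following two conditions.
\begin{enumerate}
\item[(A2)] $B_y(A-c)^{-1}=O(x)$ at $x=\infty$; equivalently, $\nabla_yV\subset x\Lambda_1$.
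\item[(A3)] $\nabla_yL\subset L_1$, and there are pairwise commuting $C_y\in\mathrm{End}_{K[x]}(\T)$ with $[\nabla_y\lambda]=C_y[\nabla_x\lambda]$ for all $\lambda\in L$.
\end{enumerate}
The $C_y$ are then unique. We call $(\T,(C_y)_y)$ the \emph{symbol} of the system.
\end{definition}

In matrix terms, let $Q_0(x-T_0)^{-1}P_0$ be a minimal realization of the sum of the principal parts of $A$ at its finite poles. Then (A3) says that the corresponding sum for $B_y$ is $Q_0C_y(x-T_0)^{-1}P_0$, where $T_0$ and the $C_y$ commute pairwise. The condition is local at the finite poles and is unaffected by algebraic extensions of $K$.

\begin{definition}
Let $A$ satisfy (A1). A \emph{prolongation} of $\DD_A$ is a family of pairwise commuting additive operators $\theta_y$ on $M$, commuting with $x$ and $\p_x$, such that
\[
\theta_y(km)=(\p_yk)m+k\theta_ym\quad(k\in K,\ m\in M),\qquad \theta_yV\subset U+xU.
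\]
\end{definition}

By the Leibniz rule, a prolongation extends both to $K(x)\otimes_{K[x]}M=\E$ and to $K(\xi)\otimes_{K[\xi]}M$.

\begin{proposition}\label{prop:prol}
Extension to $\E$ is a bijection from the prolongations of $\DD_A$ to the admissible systems with $x$-equation \eqref{eq:ode}.
\end{proposition}

The proof is given in Section \ref{sec:proof}.

\begin{definition}
Let $V$ be admissible, with prolongation $(\theta_y)$. Its \emph{middle Laplace transform in $x$-direction} $\ML(V)$ is the system
\[
\p_\xi w=\hat Aw,\qquad \p_yw=\hat B_yw,
\]
where $\hat B_y$ is defined by $\theta_yw=\hat B_yw$ in $K(\xi)\otimes_{K[\xi]}M$. The substitution $\xi\mapsto-\xi$ gives $\ML^{-1}(V)$.
\end{definition}

These systems are completely integrable, because $\p_\xi$ and the $\theta_y$ commute. If $u$ is an actual solution, then $\int e^{-\xi x}w\,dx$ solves $\ML(V)$, provided that one may differentiate under the integral and integrate by parts without boundary terms.

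\subsection{Fundamental properties}

\begin{theorem}\label{thm:main}
Let $V$ be an admissible system.
\begin{enumerate}[(i)]
\item If $V$ is reduced in $x$-direction, then $\ML^{\pm1}(V)$ is admissible and reduced in $\xi$-direction, and canonically
\[
\ML^{-1}\ML(V)\cong V\cong\ML\,\ML^{-1}(V).
\]
Thus $\ML$ and $\ML^{-1}$ are mutually inverse autoequivalences of the category of such systems. If $V$ is not reduced, both formulas fail already for the $x$-equation.
\item If $V$ is irreducible and non-exceptional in $x$-direction, then so is $\ML^{\pm1}(V)$ in $\xi$-direction.
\end{enumerate}
\end{theorem}

We call a pole $x=a$, with $a$ algebraic over $K$, \emph{logarithmic} if $\Omega-\Gamma\,d\log(x-a)$ is regular there for some matrix $\Gamma$ independent of $x$.

\begin{theorem}\label{thm:scope}
Let \eqref{eq:pf} be completely integrable.
\begin{enumerate}[(i)]
\item If all finite poles are logarithmic, and $A=O(1)$ and $B_y=O(x)$ at infinity, then the system is admissible. This applies to every system \eqref{eq:ad}.
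\item For a system \eqref{eq:ad} satisfying {\rm(a)} and {\rm(b)}, the transforms $\ML^{\pm1}$ and the notion of irreducibility agree with those of \cite{Adachi}, and the isomorphisms of Theorem \ref{thm:main} (i) lie in $\GL(N,\C)$.
\item In general, some gauge transformation in $\GL(N,K(x))$ makes the system admissible.
\end{enumerate}
\end{theorem}

\section{Inversion formula in several variables}\label{sec:proof}

\subsection{The structure of $M$}

We abbreviate $\p_x$ to $\p$. Define $\rho:L\to D\otimes_{K[x]}L_1$ by $\rho(\lambda)=\p\otimes\lambda-1\otimes\nabla_x\lambda$. Since $x\p=\p x-1$, this map is $K[x]$-linear.

\begin{lemma}\label{lem:M}
\begin{enumerate}[(i)]
\item $L_1$ is the $K[x]$-module generated by the space $U$ with the relations $x\cdot g=\mathsf xg$ for $g\in W$.
\item $M=(D\otimes_{K[x]}L_1)/\sum_{k\ge0}\p^k\rho(L)$. The map $L_1\to M$ is injective, and $V$ generates $M$ over $D$.
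\item For $g\in L_1$, the element $\p g$ of $M$ lies in $L_1$ if and only if $g\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:I}, the module presented in (i) is spanned over $K$ by $W$ and the $x^kZ$. So it maps bijectively onto $L_1=K[x]Z\oplus W$.

The remaining relations of $M$ are $\rho(V)$, and they generate $\sum_k\p^k\rho(L)$. The composite $L_1\to M\xrightarrow{\pi}\E$ is the inclusion, and $L_1=L+\p L$ in $M$. This proves (ii).

Finally, $D\otimes_{K[x]}L_1=\bigoplus_k\p^k\otimes L_1$, and $\sum_{k\le m}\p^k\rho(\lambda_k)$ has top term $\p^{m+1}\otimes\lambda_m$. If this sum equals $\p\otimes g-1\otimes f$, then $g=\lambda_0\in L$. The converse in (iii) is clear.
\end{proof}

We regard $L_1$ as a subspace of $M$. Note that $U+xU=L_1\cap x\Lambda_1$, since both sides equal $W\oplus Z\oplus xZ$.

\subsection{Proof of Proposition \ref{prop:prol}}

Consider first additive operators $\theta_y$ on $M$ that satisfy the Leibniz rule, commute with $x$ and $\p$, and map $L$ into $L_1$. Then $\theta_yL_1\subset L_1+\p L_1$. By Lemma \ref{lem:M} (iii), $\p$ induces a bijection $\T\to(L_1+\p L_1)/L_1$. So there are unique maps $C_y:\T\to\T$ with
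\begin{equation}\label{eq:symb}
\theta_yf\equiv\p\,C_y[f]\pmod{L_1}\qquad(f\in L_1).
\end{equation}
For $f=\p\lambda$ with $\lambda\in L$, this gives $C_y[\nabla_x\lambda]=[\theta_y\lambda]$. In particular $C_y$ is $K[x]$-linear. Taking $f=\theta_{y_1}\lambda$ and $f=\theta_{y_2}\lambda$, we then obtain
\begin{equation}\label{eq:curv}
[\theta_{y_1},\theta_{y_2}]\lambda\equiv\p\,[C_{y_1},C_{y_2}][\nabla_x\lambda]\pmod{L_1}.
\end{equation}
Hence the system defined by a prolongation satisfies (A3). It satisfies (A2) since $U+xU\subset x\Lambda_1$. It also determines the prolongation, because $\theta_yV\subset L_1$, the map $\pi$ is injective on $L_1$, and $V$ generates $M$.

Conversely, let an admissible system be given. Define $\theta_y:L_1\to M$ by
\[
\theta_y(\lambda+\nabla_x\mu)=\nabla_y\lambda+\p\,\nabla_y\mu\qquad(\lambda,\mu\in L).
\]
If $\lambda+\nabla_x\mu=0$, then $[\nabla_x\mu]=0$, so $\nabla_y\mu\in L$ by (A3). Then $\p\,\nabla_y\mu=\nabla_x\nabla_y\mu=-\nabla_y\lambda$, which shows that $\theta_y$ is well defined. It satisfies the Leibniz rule. It commutes with $x$, as one sees from $x(\lambda+\nabla_x\mu)=(x\lambda-\mu)+\nabla_x(x\mu)$.

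The map $\p^k\otimes f\mapsto\p^k\theta_yf$ kills every $\p^k\rho(\lambda)$, so it defines an operator $\theta_y$ on $M$. This operator commutes with $x$ and $\p$, and $\pi\theta_y=\nabla_y\pi$. By (A2) we have $\theta_yV\subset L_1\cap x\Lambda_1=U+xU$.

It remains to show that the $\theta_y$ commute. For $v\in V$, the element $[\theta_{y_1},\theta_{y_2}]v$ lies in $L_1$ by \eqref{eq:curv} and (A3). It lies in $\Ker\pi$ by integrability, so it is zero. The commutator is $D$-linear and $V$ generates $M$, so the commutator vanishes. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The definition of a prolongation favors the variable $x$. The next lemma shows that the corresponding condition in $\xi$ holds automatically.

\begin{lemma}\label{lem:key}
Every prolongation of $\DD_A$ satisfies $\theta_yW\subset U+\p U$.
\end{lemma}
\begin{proof}
Put $\Delta=\nabla_x-c$ on $\E_\infty$. Then $\Delta(ru)=(r+(\p_xr)R)z$, and $r\mapsto(\p_xr)R$ lowers the degree in $x$. By the geometric series, $\Delta$ maps $x^k\Lambda$ bijectively onto $x^k\Lambda_1$ for each $k\in\mathbb Z$.

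Let $m\in W$. Since $m\in x^{-1}\Lambda_1$, we can write $m=\Delta\lambda$ with $\lambda\in x^{-1}\Lambda$. Put $h=\nabla_y\lambda$. Then $h\in\Lambda_1$ by (A2), and $\nabla_ym=\Delta h$ by integrability.

Since $m\in L_1$, we also have $\theta_ym=f+(\p-c)g$ in $M$ for some $f,g\in L_1$. Applying $\pi$ gives $f=\Delta(h-g)$. As $\E_\infty=L+\Lambda$, there is $\ell\in L$ with $h-g-\ell\in\Lambda$. Then both
\[
g+\ell\qquad\text{and}\qquad f-\Delta\ell=\Delta(h-g-\ell)
\]
lie in $L_1\cap\Lambda_1=U$. Because $(\p-c)\ell=\Delta\ell$ in $M$, we conclude that
\[
\theta_ym=(f-\Delta\ell)+(\p-c)(g+\ell)\in U+\p U.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be reduced. By Lemmas \ref{lem:datum} and \ref{lem:min}, the datum of the $\xi$-equation of $\ML^{\pm1}(V)$ is $\DD_A^\pm$, and its module is $M$. By Lemma \ref{lem:key}, the same operators $\theta_y$ form a prolongation of this datum. Proposition \ref{prop:prol} now shows that $\ML^{\pm1}(V)$ is admissible and that $(\theta_y)$ is its prolongation. Therefore $\ML^{\mp1}\ML^{\pm1}(V)$ is $K(x)\otimes_{K[x]}M$ with the basis $u$ and the operators $\p_x,\theta_y$. This is the original system.

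A morphism of admissible systems induces a $D$-linear map of the modules $M$. This map commutes with $\theta_y$ on $V$, hence everywhere. So $\ML^{\pm1}$ are functors and the isomorphisms above are natural. The other assertions concern only the $x$-equation and follow from Theorem \ref{thm:one}.
\end{proof}

\section{Existence of admissible forms}\label{sec:scope}

This section proves Theorem \ref{thm:scope}.

\subsection{Logarithmic poles}

Under the hypotheses of (i), any $c$ that is not an eigenvalue of $A(\infty)$ gives (A1) and (A2). The operator $\nabla_y+(\p_ya)\nabla_x$ has no pole at a logarithmic pole $a$. Hence (A3) holds, with $C_y=-\p_ya$ on the part of $\T$ supported at $a$. This proves (i).

Now take a system \eqref{eq:ad}, with $K=\C(x')$. Write $A=S_x+\sum_iA_i/(x-a_i)$ and $u^{(i)}=u/(x-a_i)$. Then $W$ is spanned by the entries of the $A_iu^{(i)}$. In $M$ we have
\begin{equation}\label{eq:adx}
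xA_iu^{(i)}=a_iA_iu^{(i)}+A_iu,\qquad(\p-S_x)u=\sum_jA_ju^{(j)}.
\end{equation}
In $\E$, partial fractions give
\begin{equation}\label{eq:ady}
\bigl(\nabla_y+(\p_ya_i)\nabla_x\bigr)u^{(i)}
=F_iu^{(i)}+\sum_{j\ne i}\frac{\p_y(a_i-a_j)}{a_i-a_j}A_j\bigl(u^{(i)}-u^{(j)}\bigr)+A_{xy}u,
\end{equation}
where $F_i=S_y|_{x=a_i}+(\p_ya_i)S_x+\sum A_H\,\p_y\log f_H$, the last sum being over the $H$ with $\p_xf_H=0$.

By \eqref{eq:symb}, the entries of $(\theta_y+(\p_ya_i)\p)A_iu^{(i)}$ lie in $L_1$, so they may be computed in $\E$. Thus \eqref{eq:ady}, multiplied by $A_i$, holds in $M$. All terms on its right side except $A_iA_{xy}u$ vanish at infinity, so their sum has entries in $W$. We therefore obtain $\ML(V)$ from \eqref{eq:adx} and \eqref{eq:ady} by the substitutions
\[
\p\mapsto\xi,\qquad x\mapsto-\p_\xi,\qquad u\mapsto(\xi-S_x)^{-1}\sum_jA_ju^{(j)}.
\]
This description needs neither (a) nor (b). When they hold, the substituted equations are those of \cite[\S6.1, Proposition 6.5]{Adachi}, and keeping only the forms $A_iu^{(i)}$ is the passage to the quotient by $\bigoplus_i\Ker A_i$ made there. The same applies to $\ML^{-1}$.

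Assume (a) and (b). The matrices $A_x,A_{xy}$ commute by integrability, so $S_x=\sum_ks_kE_k$ with distinct $s_k\in K$ and constant projections $E_k$. A subsystem is stable under all $A_i$ and $E_k$. If the system is irreducible in the sense of \cite{Adachi}, these matrices generate $\Mat(N,\C)$ by Burnside's theorem, so it is irreducible over $K$ and over any extension of $K$. The converse is clear.

Finally, the unknowns of Adachi's transform are a basis of the $\C$-span of the entries of the principal parts of $Au$. By \eqref{eq:adx}, the principal part of $\p_\xi A_iu^{(i)}$ at $\xi=s_k$ is $-A_iE_ku$. So the unknowns of his $\ML^{-1}\ML(V)$ are constant linear combinations of $u_1,\dots,u_N$, and likewise for the other order. This proves (ii).

\subsection{Good lattices}

Fix a closed point of $\mathbb P^1_K$, with residue field $k$. The completion of $K(x)$ there is $k((t))$, where $t=x-a$ with $a\in k$, or $t=1/x$. Put
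\[
(\vartheta,\tau_y)=\bigl(t\nabla_x,\ \nabla_y+(\p_ya)\nabla_x\bigr)\qquad\text{or}\qquad(\vartheta,\tau_y)=(-x\nabla_x,\ \nabla_y),
\]
respectively. These operators lift $t\p_t$ and the coefficientwise derivation $\delta_y$ of $k((t))$.

We use the Turrittin--Levelt theorem \cite{Levelt} in the following form. There are a finite Galois extension $F=k'((t^{1/r}))$ of $k((t))$ and a decomposition
\[
F\otimes_{K(x)}\E=\bigoplus_f\E_f,\qquad f\in t^{-1/r}k'[t^{-1/r}],
\]
such that $\vartheta$ has the matrix $t\p_tf+\Gamma_f$ in some basis of $\E_f$. Here $\Gamma_f$ has entries in $k'$, and no two of its eigenvalues differ by a nonzero element of $\frac1r\mathbb Z$. The subspaces $\E_f$ are unique.

A lattice $\tilde\LL=\bigoplus_f\tilde\LL_f$ over $k'[[t^{1/r}]]$, with $\tilde\LL_f\subset\E_f$, will be called \emph{split} if each $\tilde\LL_f$ is stable under $\vartheta-t\p_tf$ and all $\tau_y-\delta_yf$. A $k[[t]]$-lattice $\LL$ is \emph{good} if it is the set of invariants of a Galois-stable split lattice.

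\begin{lemma}\label{lem:good}
Good lattices exist at every point. If the completion of $L$ at a finite point is good, then {\rm(A3)} holds there. If $\Lambda$ is good, then {\rm(A1)} and {\rm(A2)} hold.
\end{lemma}
\begin{proof}
Write the matrix of $\tau_y$ in the bases above. By integrability, its block $X$ in position $(f,g)$ with $f\ne g$ satisfies
\[
t\p_tX=t\p_t(f-g)\,X+\Gamma_fX-X\Gamma_g.
\]
Comparing orders gives $X=0$. A diagonal block $\delta_yf+X$ satisfies $t\p_tX-[\Gamma_f,X]=\delta_y\Gamma_f$. Since $\nu-\mathrm{ad}\,\Gamma_f$ is invertible for $0\ne\nu\in\frac1r\mathbb Z$, the matrix $X$ is independent of $t$. So these bases span a split lattice. The Galois group permutes the $\E_f$, so the sum of the conjugates of this lattice is split and Galois-stable.

Let the point be finite, and let $\Xi_y$ act on $\E_f$ as the scalar $\delta_yf/(t\p_tf)$, taken to be $0$ for $f=0$. These scalars have no pole. The $\Xi_y$ commute with each other and with the Galois group, so they preserve $\LL$. Computing in $\tilde\LL$, we find
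\[
\tau_y\lambda\equiv\Xi_y\vartheta\lambda\equiv\vartheta\,\Xi_y\lambda\pmod{\LL}\qquad(\lambda\in\LL).
\]
Hence $\nabla_y\LL\subset\LL+\nabla_x\LL$, and (A3) holds with $C_y=t\,\Xi_y-\p_ya$.

At infinity, choose $c\in\C$ such that no $g_f=\p_xf-c$ vanishes at $x=\infty$. On $\tilde\LL_f$ we have
\begin{equation}\label{eq:Delta}
\Delta=\nabla_x-c=g_f-x^{-1}(\vartheta-t\p_tf).
\end{equation}
By the geometric series, $\Delta$ maps $\tilde\LL_f$ bijectively onto $g_f\tilde\LL_f$. The latter contains $\tilde\LL_f$ and $x^{-1}\nabla_y\tilde\LL_f$, since $\deg g_f=\max(0,\deg f-1)$. Taking invariants gives
\[
\Lambda+x^{-1}\nabla_y\Lambda\subset\Delta\Lambda.
\]
In particular $\Lambda\subset\OO Z+x^{-1}\Lambda$, so $\Lambda\subset\OO Z$ by Nakayama's lemma. This is (A1). The inclusion $\nabla_y\Lambda\subset x\Delta\Lambda\subset x\Lambda_1$ is (A2).
\end{proof}

For example, the given lattice is good at an irregular pole where the leading coefficient of $A$ has distinct eigenvalues, because the $x$-equation can then be diagonalized by a matrix in $\GL(N,k'[[t]])$.

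\begin{proof}[Proof of Theorem \ref{thm:scope} (iii)]
Choose good lattices at infinity and at the poles of $\Omega$, and keep the lattices of $L$ elsewhere. They define a vector bundle on $\mathbb P^1_K$, which is a sum of line bundles by the Birkhoff--Grothendieck theorem. So $\E$ has a basis $e_1,\dots,e_N$ that generates the chosen lattice at each finite point, while the $x^{k_i}e_i$ generate it at infinity, for some $k_i\in\mathbb Z$.

Choose disjoint sets $\Sigma_i\subset\C$ of regular points with $\#\Sigma_i=|k_i|$. Let $\Sigma$ be their union, and let $b_0\in\C\setminus\Sigma$ be another regular point. We take as new unknowns
\[
u_i=\prod_{b\in\Sigma}\Bigl(\frac{x-b}{x-b_0}\Bigr)^2\prod_{b\in\Sigma_i}(x-b)^{\operatorname{sgn}k_i}\;e_i.
\]
They generate the chosen lattices at infinity and at all finite points outside $\Sigma\cup\{b_0\}$. If $\Sigma$ is empty, Lemma \ref{lem:good} finishes the proof. Otherwise it remains to check (A3) at $b\in\Sigma\cup\{b_0\}$.

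Let $m_i$ be the order of $u_i/e_i$ at $b$. Then $m_i\ne0$ and $|m_i-m_j|\le1$. So the new $A$ and $B_y$ have at most simple poles at $b$. Their residues have the form $\mathrm{diag}(m_i)+J$ and $J_y$, where $J$ and $J_y$ are supported on the positions $(i,j)$ with $m_i<m_j$. The first residue is invertible, so the part of $\T$ at $b$ is $(x-b)^{-1}L/L$. On it we take for $C_y$ the matrix $(\mathrm{diag}(m_i)+J)^{-1}J_y$, which is supported on the same positions. A product of two such matrices is zero, so the $C_y$ commute.
\end{proof}

\section{Generalized middle convolution}\label{sec:mc}

In this section $K$ is algebraically closed. For $\omega=\sum_i\beta_i\,d\log(x-a_i)$ with $\beta_i\in\C$ and $a_i\in K$, the \emph{addition} $add_\omega$ replaces $\Omega$ by $\Omega+\omega$. Following \cite{Y1,Adachi}, we define the \emph{middle convolution}, for such a form $\omega$ in the variable $\xi$, by
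\[
mc_\omega=\ML^{-1}\circ add_{-\omega}\circ\ML.
\]
For this to make sense, the addition must preserve admissibility.

\begin{definition}
A symbol is \emph{balanced} if, for all $a\in K$ and $y\in x'$, the map $C_y+\p_ya$ vanishes on $\Ker(x-a)\subset\T$ and has image in $(x-a)\T$. A reduced admissible system $V$ is \emph{balanced at infinity} if the symbol of $\ML(V)$ is balanced.
\end{definition}

For an admissible system, put $G_y=\lim_{x\to\infty}x^{-1}B_yR$, and recall that $S=R(\infty)$. We let these matrices act on $V$ by $u\mapsto G_yu$ and $u\mapsto Su$.

\begin{lemma}\label{lem:add}
Let $V$ be admissible.
\begin{enumerate}[(i)]
\item If its symbol is balanced, then $add_\omega V$ is admissible with balanced symbol, and has the same $S$ and $G_y$.
\item If $V$ is reduced, the symbol of $\ML(V)$ is $V/\Ker S^N$, with $\xi=c+S^{-1}$ and $\hat C_y=-S^{-1}G_y$.
\end{enumerate}
\end{lemma}
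\begin{proof}
(i) The addition changes $A$ and $B_y$ by scalars that are $O(1/x)$. This preserves (A1), (A2), $S$ and $G_y$.

Now localize at $a\in K$ and put $t=x-a$. The operators $\vartheta$ and $\tau_y$ change by scalars regular at $a$. So the maps $\lambda\mapsto[\vartheta\lambda]$ and $\lambda\mapsto[\tau_y\lambda]$ from $L$ to $\E/L$ do not change, and neither does the image $t\T$ of the first one. It suffices to express our conditions through these maps. At $a$, the system satisfies (A3) with balanced symbol if and only if there are endomorphisms $\Xi_y$ of $t\T$ with
\[
[\tau_y\lambda]=\Xi_y[\vartheta\lambda],\qquad t\,[\Xi_{y_1},\Xi_{y_2}]=0.
\]
Indeed, being balanced means that $C_y+\p_ya=\Xi_y\circ t$ for some such endomorphism, and then $[C_{y_1},C_{y_2}]=t\,[\Xi_{y_1},\Xi_{y_2}]\circ t$.

(ii) Apply Lemma \ref{lem:M} (i) to $\DD_A^+$ and divide by $K[\xi]W$. The quotient is generated over $K[\xi]$ by $[z]$, with the relation $(\xi-c)S[z]=[z]$. So $u\mapsto[z]$ identifies it with $V/\Ker S^N$. We have $\theta_yu\equiv xG_yz$ modulo $U$, and $x=-\p_\xi$. Hence \eqref{eq:symb} gives $\hat C_y[u]=-G_y[z]$. Since $[z]=(\xi-c)[u]$, the formula follows.
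\end{proof}

\begin{proposition}\label{prop:bal}
A reduced admissible system is balanced at infinity if it has the form \eqref{eq:ad} and satisfies {\rm(a)}, or if $\Lambda$ is good.
\end{proposition}
\begin{proof}
In the first case, Lemma \ref{lem:add} (ii) gives $\xi=\sum_ks_kE_k$ and $\hat C_y=-A_{xy}=-\sum_k(\p_ys_k)E_k$. This symbol is balanced.

In the second case, note that $S$ and $G_y$ are induced on $V=\Lambda/x^{-1}\Lambda$ by $\Delta^{-1}$ and $\Delta^{-1}x^{-1}\nabla_y$. By \eqref{eq:Delta}, these operators act on $\tilde\LL_f/x^{-1}\tilde\LL_f$ as the scalars $1/g_f$ and $\p_yf/(xg_f)$. Let $s\in K$ and $f_s=f-sx$. Then
\[
G_y-(\p_ys)S=\Xi\,\bigl(1-(s-c)S\bigr),
\]
where $\Xi$ acts on $\E_f$ as $\p_yf_s/(x\p_xf_s)$, or as $0$ if $f_s=0$. These scalars are bounded and $\Xi$ is Galois equivariant. So $\Xi$ acts on $V$, and it commutes with $S$. Lemma \ref{lem:add} (ii) now gives $\hat C_y+\p_ys=-\Xi\,(\xi-s)$, as required.
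\end{proof}

The gauge constructed for Theorem \ref{thm:scope} (iii) has a good lattice at infinity, so Proposition \ref{prop:bal} applies to it whenever it is reduced.

\begin{theorem}\label{thm:mc}
Let $V$ be admissible, irreducible and non-exceptional in $x$-direction, and balanced at infinity. Then $mc_\omega(V)$ is defined and completely integrable for every $\omega$, and $mc_0(V)\cong V$. If $add_{-\omega}\ML(V)$ is non-exceptional, then $mc_\omega(V)$ satisfies the same hypotheses as $V$, has the same symbol, and
\[
mc_{\omega'}\circ mc_\omega(V)\cong mc_{\omega+\omega'}(V)\qquad\text{for every }\omega'.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:add} (i), the system $V'=add_{-\omega}\ML(V)$ is admissible and irreducible, with balanced symbol. So $mc_\omega(V)=\ML^{-1}(V')$ is defined, and $mc_0(V)\cong V$.

Suppose that $V'$ is non-exceptional. By Theorem \ref{thm:main}, $mc_\omega(V)$ is admissible, irreducible and non-exceptional, and $\ML(mc_\omega(V))\cong V'$. This isomorphism shows that $mc_\omega(V)$ is balanced at infinity, and it gives the composition law. Since $V'$ and $\ML(V)$ have the same $S$ and $G_y$, Lemma \ref{lem:add} (ii) shows that their inverse transforms have isomorphic symbols.
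\end{proof}

If the symbol of $V$ is also balanced, Lemma \ref{lem:add} shows that additions and middle convolutions can be iterated freely, until an exceptional system is reached.

\section{Examples}\label{sec:ex}

\subsection{A ramified pole at infinity}

Let $q(y)$ solve the first Painlev\'e equation $q''=6q^2+y$. Put $p=q'$ and $K=\C(y,q,p)$. The usual Lax pair is
\[
A=\begin{pmatrix}-p&x^2+qx+q^2+y/2\\4(x-q)&p\end{pmatrix},\qquad
B_y=\begin{pmatrix}0&x/2+q\\2&0\end{pmatrix}.
\]
Its slope at infinity is $5/2$, so it lies outside the classes of \cite{Adachi,Boalch,Y1,Y2}. It is admissible, since $A^{-1}=O(1/x)$ and there are no finite poles. We find $\Lambda_1=\OO xu_1\oplus\OO x^2u_2$ and $w={}^t(u_1,u_2,xu_2)$. The transform is
\[
\hat A=-\begin{pmatrix}q&(\xi-p)/4&0\\0&0&1\\\xi+p&-q^2-y/2&-q\end{pmatrix},\qquad
\hat B_y=\begin{pmatrix}0&q&1/2\\2&0&0\\2q&(\xi-p)/2&0\end{pmatrix}.
\]
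Lax pairs of rank three for this equation are known \cite{JKT}. Here integrability, irreducibility and the inversion formula all follow from the general theory.

\subsection{Failure without (A1)}

The equation $\p_xu=\left(\begin{smallmatrix}x&1-x^2\\1&-x\end{smallmatrix}\right)u$ is irreducible and non-exceptional. It violates (A1), because $\det(A-c)=c^2-1$. It has the polynomial fundamental matrix $\left(\begin{smallmatrix}1+x^2&x\\x&1\end{smallmatrix}\right)$, of determinant one. Hence each element of $L=L_1$ is killed by a power of $\nabla_x$, and $K(\xi)\otimes_{K[\xi]}L=0$. So the Laplace transform has rank zero, and the equation cannot be recovered from it.

\subsection{Failure without (A3)}

Let $f(x)$ solve the Airy equation $f''=xf$. Then $u={}^t(f,(f'+yf)/x)$ satisfies the integrable system
\[
A=\begin{pmatrix}-y&x\\1-y^2/x&y-1/x\end{pmatrix},\qquad
B_y=\begin{pmatrix}0&0\\1/x&0\end{pmatrix}
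\]
over $K=\C(y)$. It is irreducible and non-exceptional in $x$-direction. Since $\det A=y/x-x$, it satisfies (A1) and (A2) with $c=0$. It violates (A3), as $u_1/x\notin L_1$.

A basis of $W$ is $w_1=u_2$, $w_2=(y^2u_1+u_2)/x$. In $M$ we have
\[
(\p+y)u_1=xu_2,\qquad(\p-y)u_2=u_1-w_2,\qquad xw_2=y^2u_1+u_2.
\]
So $u_1,u_2$ is also a $K(\xi)$-basis of the transformed equation, which in this basis reads
\[
\p_\xi u_1=-\xi^2u_1,\qquad\p_\xi u_2=-(\xi+y)u_1.
\]
Suppose that it is compatible with equations $\p_yu_1=\alpha u_1+\beta u_2$ and $\p_yu_2=\gamma u_1+\varepsilon u_2$, with coefficients rational in $\xi$. Then $\p_\xi\beta=-\xi^2\beta$, so $\beta=0$. The other conditions become $\p_\xi\alpha=\p_\xi\varepsilon=0$ and
\[
\p_\xi\gamma-\xi^2\gamma=(\varepsilon-\alpha)(\xi+y)-1.
\]
A rational solution $\gamma$ has no finite pole. So the left side is zero or has degree at least two, while the right side is nonzero of degree at most one. This is a contradiction. Thus the transformed $x$-equation admits no compatible $y$-equation, and (A3) cannot be omitted from Theorem \ref{thm:main}.

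\end{document}
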